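\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the Argyros--Gasparis dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Argyros and Gasparis proved that a normalized weakly null sequence without
boundedly convexly complete subsequences has convex blocks equivalent to the
unit vector basis of \(c_0\), and that these blocks can be taken to be repeated
averages. We deduce both statements from one upper estimate, whose proof needs
only the Ramsey theorem for open sets. The first statement is obtained without
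ordinals.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}
A normalized weakly null sequence always has a basic subsequence, \cite{bp},
but it may have no unconditional one, \cite{mr}. Some consequences of
unconditionality survive nevertheless. Elton, \cite{e}, \cite{o}, showed that
if no subsequence is equivalent to the unit vector basis of \(c_0\), then along
some subsequence every series with bounded partial sums has coefficients tending
to zero. Argyros and Gasparis, \cite{ag}, found the corresponding dichotomy for
convex blocks, together with a quantitative form of it. The purpose of this
paper is to give a short proof of their two theorems.

We keep the setting of \cite{ag}. Thus \(X\) is a real Banach space and
\(s=(x_n)\) is a normalized, weakly null basic sequence in \(X\) which is
\emph{bimonotone}: the basis projections onto intervals have norm one. Every
normalized weakly null sequence has a subsequence of this kind, once its span is
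equivalently renormed. A sequence \((y_i)\) is \emph{\(C\)-equivalent to the
\(c_0\)-basis} if
\[
C^{-1}\max_i|c_i|\leq\Bigl\|\sum_i c_iy_i\Bigr\|\leq C\max_i|c_i|
\]
for all finitely supported \((c_i)\). For blocks of \(s\) the left inequality
follows from \(\inf_i\|y_i\|\geq C^{-1}\), by bimonotonicity. We write \([M]\) for
the set of infinite subsets of \(M\subset\N\), and
\(\mu\cdot s=\sum_n\mu(n)x_n\) for a finitely supported measure \(\mu\) on \(\N\).

\begin{Def}
For a scalar sequence \(a=(a_n)\) let
\[
\tau(a)=\lim_k\,\sup\Bigl\{\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|:
F\subset[k,\infty)\text{ finite},\ \sum_{n\in F}|a_n|\leq1\Bigr\}.
\]
The subsequence \((x_n)_{n\in M}\) is \emph{boundedly convexly complete} (b.c.c.)
if \(\tau(a)=0\) whenever \(a\) vanishes off \(M\) and
\(\sup_k\|\sum_{n\leq k}a_nx_n\|<\infty\).
\end{Def}

The following are Theorems 1.3 and 1.4 of \cite{ag}. The spreading models and
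the repeated averages \(\xi_i^Q\) which appear in the second one are defined in
section \ref{S:5}.

\begin{Thm}\label{T:1}
Exactly one of the following is true.
\begin{enumerate}
\item Some subsequence of \(s\) is b.c.c.
\item Each subsequence of \(s\) has a convex block subsequence equivalent to the
\(c_0\)-basis.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T:2}
If no subsequence of \(s\) is b.c.c., then for some \(\xi<\omega_1\),
\(N\in[\N]\) and \(C>0\), the sequence \((x_n)_{n\in N}\) is an \(\ell_1^\xi\)
spreading model and \((\xi_i^Q\cdot s)_i\) is \(C\)-equivalent to the
\(c_0\)-basis for all \(Q\in[N]\).
\end{Thm}

The only earlier proof known to us is that of \cite{ag}, where Theorem \ref{T:1}
is derived from Theorem \ref{T:2}. It uses an embedding criterion for Schreier
families, the theorems on near, convex and \(S_\xi\) unconditionality, and three
Ramsey lemmas of Elton's type, two for functionals and one for coefficient
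sequences. The present proof uses one such lemma, which is proved in a few lines,
and none of the other results.

Two changes account for this. First, we classify a family of finite sets by
whether the coefficients of a series with bounded partial sums can put a fixed
mass on arbitrarily distant members of it. If this is possible inside every
infinite set, we call the family \emph{charged}. Second, we apply the Ramsey
theorem to the functionals and choose the coefficients last, so that the
coefficients never have to be stabilized. The outcome is Proposition
\ref{P:main}: every compact charged family yields an upper \(c_0\) estimate.
Theorem \ref{T:1} follows by descending a well-founded tree for as long as the
family stays charged, and Theorem \ref{T:2} by taking the first charged Schreier
family.

Several ingredients come from earlier work. Lemma \ref{L:elton} is Elton's
argument, in the form for mappings due to Lopez-Abad and Todorcevic, \cite{lt1},
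and to Dilworth, Odell, Schlumprecht and Zs\'ak, \cite[Lemma 2.6]{dosz}. Pairing
a bounded series with a functional, through the level sets of the functional, is
the idea of the final computation in \cite{ag}, and Lemma \ref{L:avg} is a
variant of \cite[Proposition 2.15]{ag}. Blocks which are small on all sets
meeting the previous blocks, and descent to the sections of a compact family,
are used to find \(c_0\) in \(C(K)\) spaces in \cite[Section 3]{lt2}; see also
\cite{gow}. Lemma \ref{L:lower} combines a comparison of hereditary families, as
in \cite{g}, with the argument for convex unconditionality, \cite{amt},
\cite{ag}. We prove all of these in the form needed.

Section \ref{S:2} contains the preliminary lemmas and section \ref{S:3} the upper
estimate. The two theorems are proved in sections \ref{S:4} and \ref{S:5}, which
are independent of each other.

\section{Charged families}\label{S:2}
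In this section we introduce charged families and prove three lemmas. We give
\([\N]\) the topology of pointwise convergence and use the following theorem,
\cite{nw}, \cite{gp}.

\begin{Thm}[Ramsey theorem for open sets]
If \(M\in[\N]\) and \(\mathcal U\) is open in \([M]\), there is \(N\in[M]\) with
\([N]\subset\mathcal U\) or \([N]\cap\mathcal U=\emptyset\).
\end{Thm}

\begin{notation}
For \(E,F\subset\N\), \(E<F\) means that each element of \(E\) is smaller than
each element of \(F\). Integers are treated as singletons, and measures are
compared through their supports. We put \(E'=E\setminus\{\min E\}\) and, for
a scalar sequence \(a\) and finite \(F\), \(a(F)=\sum_{n\in F}a_n\).
\end{notation}

A \emph{family} is a collection of finite subsets of \(\N\) which is closed under
taking subsets. It is \emph{compact} if no infinite set has all its finite initial
segments in the family. Since \(s\) is weakly null and \(B_{X^*}\) is
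weak\(^*\) compact, we have:
\begin{equation}\label{E:w}
\parbox{0.85\textwidth}{if \(p_1<p_2<\cdots\) and \(\epsilon>0\), there is \(q\)
such that no \(f\in B_{X^*}\) satisfies \(|f(x_{p_j})|\geq\epsilon\) for all
\(j\leq q\).}
\end{equation}
In particular the following family is compact for each \(\epsilon>0\):
\[
\F_\epsilon=\{F\text{ finite}:\text{ some }f\in B_{X^*}\text{ has }
f(x_n)\geq\epsilon\text{ for all }n\in F\}.
\]

Let \(A(M)\) be the set of scalar sequences \(a\) vanishing off \(M\) with
\(\|\sum_{n\leq k}a_nx_n\|\leq1\) for all \(k\). Such a sequence has
\(|a_n|\leq1\) for all \(n\). For a family \(\G\) set, with \(\sup\emptyset=0\),
\[
\rho(\G,a)=\lim_k\,\sup\{a(F):F\in\G,\ F>k\},\qquad
\rho(\G,M)=\sup_{a\in A(M)}\rho(\G,a).
\]
These quantities lie in \([0,\infty]\). If \(\rho(\G,a)>\delta>0\), there are sets
\(F\in\G\) with arbitrarily large minimum such that \(a(F)>\delta\). Discarding
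points, we can also have \(a_n>0\) for all \(n\in F\).

\begin{Def}
The family \(\G\) is \emph{null} on \(M\in[\N]\) if \(\rho(\G,M)=0\). It is
\emph{charged} on \(M\) if \(\inf_{L\in[M]}\rho(\G,L)>0\).
\end{Def}

\begin{Lem}\label{L:stab}
Given countably many families, there is \(M\in[\N]\) on which each of them is
either null or charged.
\end{Lem}
\begin{proof}
If \(L\) is almost contained in \(P\), that is, \(L\setminus P\) is finite, then
\(\rho(\G,L)\leq\rho(\G,P)\). Indeed, by bimonotonicity a suitable tail of any
\(a\in A(L)\) lies in \(A(P)\). So both properties pass to almost contained sets.
If \(\G\) is charged on no infinite subset of \(P\), choose
\(P\supset P_1\supset P_2\supset\cdots\) with \(\rho(\G,P_k)<1/k\). Then \(\G\) is
null on any \(L\in[P]\) almost contained in every \(P_k\). Treat the given families
in turn in this way, and diagonalize.
\end{proof}

\begin{Lem}\label{L:bcc}
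If \(\F_{1/k}\) is null on \(M\) for every \(k\in\N\), then \((x_n)_{n\in M}\) is
b.c.c.
\end{Lem}
\begin{proof}
Let \(a\) be a scalar multiple of a member of \(A(M)\) and let \(\epsilon=1/k\), so
that \(\rho(\F_\epsilon,\pm a)=0\). Given a finite \(F\) with
\(\sum_{n\in F}|a_n|\leq1\), let \(f\in B_{X^*}\) norm \(\sum_{n\in F}a_nx_n\). The
sets \(F^\pm=\{n\in F:\pm a_n>0,\ \pm f(x_n)\geq\epsilon\}\) belong to
\(\F_\epsilon\), and
\[
\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|\leq\epsilon+a(F^+)-a(F^-).
\]
Hence \(\tau(a)\leq1/k\) for every \(k\).
\end{proof}

\begin{Lem}\label{L:elton}
Let \(L\mapsto f_L\) be a locally constant map from \([M]\) to \(B_{X^*}\). There is
\(N\in[M]\) such that
\[
\sum_{n\in N\setminus L}|f_L(x_n)|\leq1\quad\text{for all }L\in[N].
\]
\end{Lem}
\begin{proof}
For finite \(t\subset M\) and \(\epsilon>0\), the set
\[
\{L\in[M]:|f_{t\cup L'}(x_{\min L})|>\epsilon\}
\]
is open. It contains no set \([P]\). Otherwise write \(P=(p_j)\), fix \(q\), and
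consider the sets \(L=\{p_j\}\cup\{p_i:i>q\}\) for \(j\leq q\). They all give the
same functional \(f_{t\cup L'}\), whose modulus therefore exceeds \(\epsilon\) at
\(x_{p_1},\dots,x_{p_q}\). For large \(q\) this contradicts \eqref{E:w}.

Applying the Ramsey theorem finitely many times at each step, we obtain infinite
sets \(M\supset M_1\supset M_2\supset\cdots\) with minima \(n_1<n_2<\cdots\) such
that
\[
|f_{t\cup L'}(x_{\min L})|\leq2^{-k}\quad
\text{for all }t\subset\{n_1,\dots,n_{k-1}\}\text{ and }L\in[M_k].
\]
Let \(N=\{n_k:k\in\N\}\). If \(L\in[N]\) and \(n_k\notin L\), use this with
\(t=\{n\in L:n<n_k\}\) and the set \(\{n_k\}\cup(L\setminus t)\in[M_k]\). We get
\(|f_L(x_{n_k})|\leq2^{-k}\).
\end{proof}

\section{An upper \(c_0\) estimate}\label{S:3}
We now prove the proposition on which both theorems rest.

\begin{notation}
Let \(\G\) be a compact family containing the singletons. A finite set is
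\emph{critical} for \(\G\) if it is not in \(\G\) but all its proper initial segments
are. A critical set has at least two elements. Every set outside \(\G\), finite or
infinite, has exactly one critical initial segment. Hence each \(L\in[\N]\) splits
uniquely into critical sets \(B_1(L)<B_2(L)<\cdots\), and each \(B_i(L)\) is a
locally constant function of \(L\). Any critical subsets \(B_1<\dots<B_k\) of
\(N\in[\N]\) are the first \(k\) pieces of some \(L\in[N]\).
\end{notation}

\begin{Def}
A sequence \(\mu_1<\mu_2<\cdots\) of finitely supported probability measures on
\(\N\) is \emph{\(\G\)-sparse} if \(\mu_i(F)<2^{-i}\) whenever \(F\in\G\) meets
\(\supp\mu_j\) for some \(j<i\).
\end{Def}

\begin{Prop}\label{P:main}
Let \(\G\) be a compact family which is charged on \(M\). There are \(N\in[M]\) and
\(C>0\) such that every \(\G\)-sparse sequence \((\mu_i)\) supported by \(N\)
satisfies
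\[
\Bigl\|\sum_ic_i\,\mu_i\cdot s\Bigr\|\leq C\max_i|c_i|
\]
for all finitely supported \((c_i)\).
\end{Prop}
\begin{proof}
Adding the singletons to \(\G\) affects neither the hypothesis nor sparseness, so we
assume that \(\G\) contains them. Fix \(\delta>0\) with \(\rho(\G,L)>2\delta\) for
all \(L\in[M]\).

\emph{Claim.} There is \(N\in[M]\) such that, if \(B_1<\dots<B_k\) are critical
subsets of \(N\) and \(f\in B_{X^*}\) has \(f(x_n)\geq0\) for all
\(n\in B_1\cup\dots\cup B_k\), then
\begin{equation}\label{E:claim}
\sum_{i\leq k}\,\min_{n\in B_i'}f(x_n)\leq\frac2\delta .
\end{equation}

Consider the set of \(L\in[M]\) such that, for some \(k\), the sets
\(B_1(L),\dots,B_k(L)\) admit a functional \(f\) as above which violates
\eqref{E:claim}. This set is open. So if the claim is false, it contains some
\([P]\). For \(L\in[P]\) take the least such \(k\), and choose a violating functional
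\(f_L\) depending only on \(B_1(L),\dots,B_k(L)\). The map \(L\mapsto f_L\) is locally
constant. By Lemma \ref{L:elton} we may shrink \(P\) so that
\(\sum_{n\in P\setminus L}|f_L(x_n)|\leq1\) for all \(L\in[P]\).

Now choose \(a\in A(P)\) with \(\rho(\G,a)>2\delta\), and let \(R=\{n:a_n>0\}\), an
infinite subset of \(P\). For every \(l\in R\) there is a critical set \(B\subset R\)
with \(\min B\geq l\) and \(a(B')>\delta\). To see this, take \(F\in\G\) with
\(l<F\subset R\) and \(a(F)>2\delta\). If \(a(F')>\delta\), extend \(F\) to a critical
set by appending larger elements of \(R\). Otherwise \(a_{\min F}>\delta\), and we take
a critical subset of \(R\) whose first two elements are \(l\) and \(\min F\).

Let \(L\) be the union of a sequence \(B_1<B_2<\cdots\) of such sets, so that
\(B_i(L)=B_i\). Let \(k\) be the integer chosen for \(L\), and \(p=\max B_k\). Both
\(a_n\) and \(f_L(x_n)\) are non-negative for \(n\in L\), \(n\leq p\). Therefore
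\begin{align*}
1\geq f_L\Bigl(\sum_{n\leq p}a_nx_n\Bigr)
&\geq\sum_{i\leq k}a(B_i')\min_{n\in B_i'}f_L(x_n)
-\sum_{n\in P\setminus L}|f_L(x_n)|\\
&>\delta\cdot\frac2\delta-1=1 .
\end{align*}
This contradiction proves the claim.

Let \((\mu_i)\) be \(\G\)-sparse and supported by \(N\), and let \(f\in B_{X^*}\). Put
\[
\theta_i=f(\mu_i\cdot s)-2^{-i},\qquad
H_i=\{n\in\supp\mu_i:f(x_n)\geq\theta_i\},
\]
and let \(i_1<i_2<\cdots\) be the finite or infinite list of indices with
\(\theta_i>0\). For these indices \(f(\mu_i\cdot s)\leq\mu_i(H_i)+\theta_i\), that is,
\(\mu_i(H_i)\geq2^{-i}\). By sparseness, for \(r\geq2\) the set
\(\{\max H_{i_{r-1}}\}\cup H_{i_r}\) is not in \(\G\). Let \(D_r\) be its critical
initial segment. Then \(f(x_n)>0\) for \(n\in D_r\), and \(f(x_n)\geq\theta_{i_r}\) for
\(n\in D_r'\). The claim applies to \(D_2<D_4<\cdots\) and to \(D_3<D_5<\cdots\). Since
\(\theta_{i_1}\leq1\), it gives \(\sum_r\theta_{i_r}\leq1+4/\delta\). Hence
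\[
\sum_i\max\{f(\mu_i\cdot s),0\}\leq2+\frac4\delta .
\]
The same holds for \(-f\), so we can take \(C=4+8/\delta\).
\end{proof}

\section{Boundedly convexly complete sequences}\label{S:4}
To obtain the dichotomy it remains to find a charged family with a sparse sequence
whose blocks stay away from zero.

\begin{proof}[Proof of Theorem \ref{T:1}]
Suppose that a convex block subsequence of \((x_n)_{n\in M}\) is \(C\)-equivalent to
the \(c_0\)-basis. Its convex coefficients, completed by zeros, form a sequence \(a\)
with \(\sup_k\|\sum_{n\leq k}a_nx_n\|\leq C\) and \(\tau(a)\geq1/C\). Thus the
alternatives exclude each other.

Assume that no subsequence of \(s\) is b.c.c. This assumption passes to subsequences,
so it suffices to find one convex block subsequence of \(s\) equivalent to the
\(c_0\)-basis. For finite \(t\subset\N\) and \(\epsilon\in\{1/k:k\in\N\}\) consider the
family
\[
\F_\epsilon^{\,t}=\{F:t\cup F\in\F_\epsilon\}\subset\F_\epsilon .
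\]
By Lemma \ref{L:stab}, each of these is null or charged on one and the same set \(M\).
By Lemma \ref{L:bcc}, we can fix \(\epsilon\) with \(\F_\epsilon\) charged on \(M\).
Starting from \(t=\emptyset\), append larger integers to \(t\), one at a time, for as
long as \(\F_\epsilon^{\,t}\) can be kept charged on \(M\). The process stops, because
\(t\) stays in the compact family \(\F_\epsilon\). We reach a set \(t\) such that
\(\G=\F_\epsilon^{\,t}\) is charged on \(M\), while \(\F_\epsilon^{\,t\cup\{l\}}\) is
null on \(M\) for every \(l>t\).

Let \(N\in[M]\) be given by Proposition \ref{P:main} for \(\G\). Take \(a\in A(N)\) and
\(\delta>0\) with \(\rho(\G,a)>\delta\). Choose successively \(t<F_1<F_2<\cdots\) in
\(\G\), with \(a\) positive on \(F_i\) and \(a(F_i)>\delta\). Since
\(\rho(\F_\epsilon^{\,t\cup\{l\}},a)=0\) for \(l>t\), we can take \(F_i\) so far out
that
\[
a(E)<2^{-i}\delta\quad\text{if }E\subset F_i,\quad
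E\in\F_\epsilon^{\,t\cup\{l\}},\quad l\in F_1\cup\dots\cup F_{i-1}.
\]
Define \(\mu_i(E)=a(E\cap F_i)/a(F_i)\). If \(G\in\G\) contains a point \(l\) of an
earlier \(F_j\), then \(G\cap F_i\in\F_\epsilon^{\,t\cup\{l\}}\), and so
\(\mu_i(G)<2^{-i}\). Thus \((\mu_i)\) is \(\G\)-sparse, and Proposition \ref{P:main}
gives the upper \(c_0\) estimate for \((\mu_i\cdot s)\). The lower one holds because
\(F_i\in\F_\epsilon\) implies \(\|\mu_i\cdot s\|\geq\epsilon\).
\end{proof}

\section{Repeated averages}\label{S:5}
We turn to Theorem \ref{T:2}, beginning with the definitions. For each countable
ordinal \(\xi\geq1\) fix ordinals \(\xi(n)<\xi\), \(n\in\N\), as follows. If \(\xi\) is
a successor, every \(\xi(n)\) is its predecessor. If \(\xi\) is a limit, \((\xi(n))\) is
any sequence strictly increasing to \(\xi\). In both cases each \(\beta<\xi\) satisfies
\(\beta\leq\xi(n)\) for all large \(n\).

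The \emph{Schreier family} \(S_0\) consists of the sets with at most one element. For
\(\xi\geq1\), \(S_\xi\) consists of \(\emptyset\) and the sets \(F\) which, for some
\(n\leq\min F\), are unions of at most \(\min F\) successive members of \(S_{\xi(n)}\).
We use the standard facts, \cite{aa}, that \(S_\xi\) is a compact family containing the
singletons, that it is \emph{spreading} (stable under increasing maps which move
points to the right), and that as a tree under end-extension it has rank at least
\(\xi\). Directly from the definition, for \(\xi\geq1\):
\begin{equation}\label{E:sch}
\parbox{0.85\textwidth}{if \(F\in S_\xi\) and \(\min F\leq l\), then \(F\) is a disjoint
union of at most \(l\) members of \(S_{\xi(n)}\), for some \(n\leq l\).}
\end{equation}
A sequence \((y_i)\) is an \emph{\(\ell_1^\xi\) spreading model} if there is \(c>0\) with
\(\|\sum_{i\in F}c_iy_i\|\geq c\sum_{i\in F}|c_i|\) for all \(F\in S_\xi\) and all
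scalars \((c_i)\).

A \emph{\(0\)-average} is a point mass. For \(\xi\geq1\), a \emph{\(\xi\)-average} is a
measure \(\frac1m(\nu_1+\dots+\nu_m)\), where \(\nu_1<\dots<\nu_m\) are
\(\xi(m)\)-averages and \(m=\min\supp\nu_1\). By induction, the support of a
\(\xi\)-average is in \(S_\xi\), and for each \(Q\in[\N]\) exactly one \(\xi\)-average has
an initial segment of \(Q\) as its support. Hence there is a unique sequence of
\(\xi\)-averages \(\xi_1^Q<\xi_2^Q<\cdots\) whose supports partition \(Q\), and each
\(\xi_i^Q\) is a locally constant function of \(Q\). These are the \emph{repeated
averages} of \cite{amt} and \cite{ag}.

Our first lemma provides sparse sequences of averages.

\begin{Lem}\label{L:avg}
Let \(\xi<\omega_1\), let \(Z\) be a finite set of ordinals not exceeding \(\xi\), and let
\(M\in[\N]\). Some sequence of \(\xi\)-averages supported by \(M\) is \(S_\zeta\)-sparse
for all \(\zeta\in Z\).
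\end{Lem}
\begin{proof}
We use induction on \(\xi\). Any sequence of successive averages is \(S_0\)-sparse, so we
may assume that \(\xi\geq1\) and \(0\notin Z\). Choose \(\mu_1\) arbitrarily. Given
\(\mu_1<\dots<\mu_{i-1}\), put \(l=\max\supp\mu_{i-1}\) and
\(Y=\{\zeta(n):\zeta\in Z,\ n\leq l\}\). This is a finite set of ordinals below \(\xi\).
Take \(m\in M\) with \(m>3l\cdot2^i\) and \(\xi(m)\geq\beta\) for all \(\beta\in Y\).

Let \(\nu_0\) be a \(\xi(m)\)-average on \(M\) whose support starts at \(m\). The induction
hypothesis gives \(\xi(m)\)-averages \(\nu_1<\nu_2<\cdots\) on \(M\), after \(\nu_0\), which
are \(S_\beta\)-sparse for all \(\beta\in Y\). If \(G\in S_\beta\) with \(\beta\in Y\), then
\(\sum_{j\geq0}\nu_j(G)\leq3\). Indeed, apart from \(\nu_0\) and the first later \(\nu_j\)
whose support meets \(G\), the \(j\)th term is less than \(2^{-j}\). Set
\(\mu_i=\frac1m(\nu_0+\dots+\nu_{m-1})\). If \(\zeta\in Z\) and \(F\in S_\zeta\) meets the
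support of an earlier \(\mu_j\), then \(\min F\leq l\), and \eqref{E:sch} yields
\(\mu_i(F)\leq3l/m<2^{-i}\).
\end{proof}

The second lemma provides the lower estimate.

\begin{Lem}\label{L:lower}
Let \(0<\epsilon\leq1\) and \(\xi<\omega_1\). Suppose that \(\F_\epsilon\) is charged on
\(M\) and that \(S_\zeta\) is null on \(M\) for all \(\zeta<\xi\). There is \(N\in[M]\) such
that
\begin{equation}\label{E:low}
\Bigl\|\sum_{n\in F}c_nx_n\Bigr\|\geq\frac\epsilon8\sum_{n\in F}|c_n|
\quad\text{whenever }F\in S_\xi,\ F\subset N .
\end{equation}
As \(S_\xi\) is spreading, \((x_n)_{n\in N}\) is then an \(\ell_1^\xi\) spreading model.
\end{Lem}
\begin{proof}
The case \(\xi=0\) is trivial, so let \(\xi\geq1\). Critical sets are taken for \(S_\xi\).
By the Ramsey theorem there is \(P\in[M]\) such that \(B_1(L)'\in\F_\epsilon\) holds either
for all \(L\in[P]\) or for none.

Suppose it holds for none, and let \(l=\min P\). If \(F\in\F_\epsilon\) and \(l<F\subset P\),
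then \(\{l\}\cup F\in S_\xi\); otherwise its critical initial segment \(B\) would have
\(B'\subset F\), and so \(B'\in\F_\epsilon\). Now \eqref{E:sch} gives
\[
\rho(\F_\epsilon,P)\leq l\,\max_{n\leq l}\rho(S_{\xi(n)},P)=0,
\]
although \(\F_\epsilon\) is charged on \(M\).

Hence for each \(L\in[P]\) we can choose \(f_L\in B_{X^*}\), depending only on \(B_1(L)\),
with \(f_L(x_n)\geq\epsilon\) for all \(n\in B_1(L)'\). Let \(N\in[P]\) be given by Lemma
\ref{L:elton}. Let \(F\in S_\xi\), \(F\subset N\), and let \(x=\sum_{n\in F}c_nx_n\) have
norm one, so that \(|c_n|\leq1\). Suppose that \(G=\{n\in F:c_n>0\}\) is non-empty and put
\(L=G\cup\{n\in N:n>F\}\). Since \(G\in S_\xi\), it is an initial segment of \(B_1(L)\).
Splitting \(F\) into \(G'\), \(\{\min G\}\) and \(F\setminus G\subset N\setminus L\), we get
\[
1\geq f_L(x)\geq\epsilon\sum_{n\in G'}c_n-1-1 .
\]
Thus \(\sum_{n\in G}c_n\leq1+3/\epsilon\leq4/\epsilon\). Applying this to \(-x\) as well gives
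\(\sum_{n\in F}|c_n|\leq8/\epsilon\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
There is \(\eta<\omega_1\) such that no subsequence of \(s\) is an \(\ell_1^\eta\) spreading
model, \cite{aa}. We recall why. For each \(k\), the finite sets \(F\) on which
\((x_n)_{n\in F}\) has a lower \(\ell_1\) estimate with constant \(1/k\) form a tree. It is
well-founded, because \(s\) is weakly null, and so has countable rank. An \(\ell_1^\eta\)
spreading model embeds \(S_\eta\) into one of these trees. Hence any \(\eta\) above all their
ranks will do.

By Lemma \ref{L:stab} there is \(M\) on which each \(\F_{1/k}\), \(k\in\N\), and each
\(S_\zeta\), \(\zeta<\eta\), is null or charged. By Lemma \ref{L:bcc}, some \(\F_\epsilon\)
with \(\epsilon\leq1\) is charged on \(M\). By Lemma \ref{L:lower} and the choice of \(\eta\),
the families \(S_\zeta\), \(\zeta<\eta\), are not all null on \(M\). Let \(\xi\) be the least
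ordinal for which \(S_\xi\) is not null on \(M\); then \(S_\xi\) is charged on \(M\).

Lemma \ref{L:lower} gives \(M_1\in[M]\) on which \eqref{E:low} holds. Proposition
\ref{P:main}, applied to \(S_\xi\) and \(M_1\), gives \(M_2\in[M_1]\) and a constant \(C\),
which we take to be at least \(8/\epsilon\). The set
\[
\Bigl\{Q\in[M_2]:\Bigl\|\sum_ic_i\,\xi_i^Q\cdot s\Bigr\|>C\max_i|c_i|
\text{ for some finitely supported }(c_i)\Bigr\}
\]
is open. It contains no set \([P]\), since Lemma \ref{L:avg} provides \(Q\in[P]\) for which
\((\xi_i^Q)\) is \(S_\xi\)-sparse. So it is disjoint from \([N]\) for some \(N\in[M_2]\). This
is the upper estimate for every \(Q\in[N]\). Finally, \eqref{E:low} shows that
\((x_n)_{n\in N}\) is an \(\ell_1^\xi\) spreading model and, as \(\supp\xi_i^Q\in S_\xi\), that
\(\|\xi_i^Q\cdot s\|\geq\epsilon/8\geq C^{-1}\) for all \(Q\in[N]\) and all \(i\).
\end{proof}

\end{document}
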